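\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of a CLT for dependent random variables,\\
and of its application to interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Chen, Khoshnevisan, Nualart, and Pu
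for stationary random fields. The limiting error in the characteristic function is
continuous and subadditive in the test function, and on a small cube it is negligible
compared with the volume. Hence it is zero. We also derive their theorem on
interacting diffusions without Malliavin calculus.
\end{abstract}

\bigskip
\noindent\emph{Keywords.} Stationary random fields. Subadditivity. Interacting diffusions.

\section{Introduction}

Consider a strictly stationary, real-valued random field $\zeta=\{\zeta_k\}_{k\in\Z^d}$
with mean zero and finite variance, together with its normalized sums
\[
	T_n:=n^{-d/2}\sum_{k\in\{1,\ldots,n\}^d}\zeta_k\qquad[n\in\N].
\]
This note has two purposes: (1) To give a short and elementary proof of the following theorem of
Chen, Khoshnevisan, Nualart, and Pu \cite{CKNP}; and (2) To do the same for
their application of it to interacting diffusions.

\begin{theorem}[\cite{CKNP}]\label{th:intro}
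	Suppose that $\zeta$ has summable covariances $[$see \eqref{SRD}$]$, that it is
	asymptotically independent $[$see {\bf (AI)}$]$, and that $\{T_n^2\}_{n\in\N}$ is
	uniformly integrable. Then $T_n$ converges in distribution to a centered normal law.
\end{theorem}

We prove the full form of this result, in which the whole field converges to white noise
(Theorem \ref{th:CLT} below). The idea is as follows. Test the rescaled field against a function
$\varphi$, and let $\Delta(\varphi)$ be the limit superior of the error in the
Gaussian approximation of its characteristic function. Summability of the covariances makes $\Delta$
continuous in $L^2$. Asymptotic independence makes $\Delta$ subadditive. Uniform integrability gives
$\Delta(\bm{1}_Q)=o(|Q|)$ for small cubes $Q$. Cutting $\varphi$ into small cubes then shows that
$\Delta(\varphi)=0$. Two remarks compare this argument with earlier ones.

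\begin{remark}
	The proof in \cite{CKNP} extends uniform integrability from the unit cube to other boxes, extracts a
	limiting process $\bar Y$ along a subsequence, identifies $\bar Y$ by L\'evy's characterization of
	Brownian motion, and then passes from boxes to general test functions. We need neither the extension
	nor the limiting process. This also removes a difficulty. In Step 3 of the proof of
	\cite[Proposition 2.8]{CKNP}, continuity of $\bar Y$ is inferred, by Kolmogorov's theorem, from
	$\E(|\bar Y(R)-\bar Y(r)|^2)\le\text{const}\cdot|R-r|$. A compensated Poisson process obeys the same bound,
	so that step requires a further argument.
\end{remark}

\begin{remark}
	Uniform integrability of the squared normalized sums is a classical criterion for the CLT.
	See Denker \cite{Denker} and Mori and Yoshihara \cite{MY} for strongly mixing sequences, and
	Bulinski \cite{Bulinski}, who builds on Newman \cite{Newman}, for positively associated fields.
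	For sequences, hypotheses akin to {\bf (AI)} were studied by Jakubowski \cite{Jakubowski} and
	Grin' \cite{Grin}. According to \cite[Remark 3.4]{CKNP}, the case $d=1$ of
	Theorem \ref{th:CLT} follows from \cite[Theorem 4.5]{Jakubowski}.

	The standard route to such results, followed for instance in \cite{Bulinski}, is that of Bernstein
	\cite{Bernstein}. One chooses blocks and corridors whose number grows with $n$, replaces the block sums by
	independent copies, and applies Lindeberg's theorem to the resulting triangular array. Since {\bf (AI)} comes
	with no rate, the choice of blocks would also call for a diagonal argument here. We keep Bernstein's corridors, but
	$n$ has already been sent to infinity in the definition of $\Delta$. Thus there are no block sizes to
	tune and there is no array. No other CLT is invoked, and all test functions are treated at once.
	The use of subadditivity and scaling of a distance between characteristic functions is borrowed from the
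	renormalization proofs of the CLT for i.i.d.\ variables; see Hamedani and Walter \cite{HW}, and
	Ott \cite{Ott} with its references. Our contribution is to observe that, under the hypotheses of \cite{CKNP},
	the limit superior $\Delta$ inherits these two properties with no error terms.
\end{remark}

The application in \cite{CKNP} concerns the system
\begin{equation}\label{SHE}
	\d u_t(x)=(Lu_t)(x)\,\d t+\Phi(u_t(x))\,\d B_t(x),\qquad u_0(x)=1
	\qquad[t>0,\ x\in\Z^d],
\end{equation}
in which $L$ generates a continuous-time random walk on $\Z^d$, the function
$\Phi:\R\to\R$ is Lipschitz, and $B=\{B(x)\}_{x\in\Z^d}$ consists of independent standard Brownian motions.
Existence and uniqueness are due to Shiga and Shimizu \cite{SS}.

\begin{theorem}[{\cite[Theorem 1.4]{CKNP}}]\label{th:SHE}
	Let $t\ge0$ and let $g:\R\to\R$ be Lipschitz. Then the series
	$\sigma_{g,t}^2:=\sum_{x\in\Z^d}\Cov[g(u_t(0))\,,g(u_t(x))]$ converges absolutely and, as $n\to\infty$,
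	\[
		\bigg\{n^{-d/2}\sum_{x\in\Z^d}\big(g(u_t(x))-\E[g(u_t(0))]\big)\varphi(x/n);\,
		\varphi\in\mathscr{R}\bigg\}
		\xrightarrow{\rm fdd}\{\sigma_{g,t}W(\varphi);\,\varphi\in\mathscr{R}\}.
	\]
\end{theorem}

Here ``fdd'' stands for convergence of finite-dimensional distributions, and $W$ is white noise:
the centered Gaussian process on $L^2(\R^d)$ with $\E[W(\varphi)W(\psi)]=\int\varphi\psi$.
We write $\mathscr{R}$ for the vector space of Riemann-integrable functions $\varphi:\R^d\to\R$, that is, those that
are bounded, compactly supported, and continuous almost everywhere. It contains the
piecewise-continuous test functions of \cite{CKNP}.\footnote{Boundedness is implicit in \cite{CKNP}, where
Riemann sums of the test functions are used, and it cannot be omitted. For instance, let $d=2$, and let $\varphi(x)=1/x_1$ on
$(0\,,1]\times\{0\}$ and $\varphi=0$ elsewhere. Then $W(\varphi)=0$, whereas the sum \eqref{S_n} equals
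$\sum_{k=1}^n\zeta_{(k,0)}/k$, which does not tend to zero for i.i.d.\ standard normal $\zeta$.}

Deuschel \cite{Deuschel} obtained an earlier result of this kind by martingale methods. The proof in \cite{CKNP}
estimates the Malliavin derivatives of the Picard iterates of \eqref{SHE}. We instead resample one Brownian motion
and subtract the two equations. This way of measuring dependence is due to Wu \cite{Wu} and, for random fields,
to El Machkouri, Voln\'y, and Wu \cite{EVW}.

Section \ref{S:CLT} contains the entire proof of the main theorem. Section \ref{S:SHE} is needed only for
Theorem \ref{th:SHE}.

As for notation, $\|Z\|_p$ is the $L^p(\Omega)$ norm of a random variable $Z$, while $\|\varphi\|$, without
a subscript, is the $L^2(\R^d)$ norm of a function $\varphi$.

\section{The CLT for dependent variables}\label{S:CLT}

We state the hypotheses and the precise theorem, establish three inequalities, and combine them.

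\subsection{The hypotheses}

The first hypothesis, \emph{short-range dependence}, is
\begin{equation}\label{SRD}
	\bar\sigma^2:=\sum_{k\in\Z^d}|\Cov(\zeta_0\,,\zeta_k)|<\infty.
\end{equation}
Since $|a_ja_k|\le(a_j^2+a_k^2)/2$, it implies that
\begin{equation}\label{L2}
	\Big\|\sum_{k\in\Z^d}a_k\zeta_k\Big\|_2^2\le\bar\sigma^2\sum_{k\in\Z^d}a_k^2
	\qquad\text{for all finitely supported $a:\Z^d\to\R$}.
\end{equation}
By dominated convergence, it also implies that
\begin{equation}\label{sigma}
	\E(T_n^2)=\sum_{k\in\Z^d}\Cov(\zeta_0\,,\zeta_k)\prod_{j=1}^d\Big(1-\frac{|k_j|}{n}\Big)_+
	\longrightarrow\ \sigma^2:=\sum_{k\in\Z^d}\Cov(\zeta_0\,,\zeta_k).
\end{equation}
Thus $0\le\sigma\le\bar\sigma$; the value $\sigma=0$ is allowed. Put
\begin{equation}\label{S_n}
	S_n(\varphi):=n^{-d/2}\sum_{k\in\Z^d}\zeta_k\,\varphi(k/n)\qquad[n\in\N,\ \varphi\in\mathscr{R}].
\end{equation}
A \emph{box} is a set $(a_1\,,b_1]\times\cdots\times(a_d\,,b_d]$, and a \emph{cube} is a box with equal sides.
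Let $\mathscr{U}$ be the linear span of the indicators of boxes. The second hypothesis,
\emph{asymptotic independence}, reads as follows.
\begin{itemize}
\item[{\bf (AI)}] Whenever the supports of $\varphi,\psi\in\mathscr{U}$ are a positive distance apart,
	\[
		\E\e^{iS_n(\varphi+\psi)}-\E\e^{iS_n(\varphi)}\,\E\e^{iS_n(\psi)}\longrightarrow0
		\qquad\text{as $n\to\infty$}.
	\]
\end{itemize}
This is the condition of \cite{CKNP}, with its two real parameters absorbed into $\varphi$ and $\psi$.

\begin{theorem}[{\cite[Theorem 2.2]{CKNP}}]\label{th:CLT}
	Assume \eqref{SRD} and {\bf (AI)}, and suppose that
	\begin{equation}\label{UI}
		\lim_{K\to\infty}\sup_{n\in\N}\E\left[T_n^2\,;\,|T_n|>K\right]=0.
	\end{equation}
	Then $\{S_n(\varphi);\,\varphi\in\mathscr{R}\}\xrightarrow{\rm fdd}
	\{\sigma W(\varphi);\,\varphi\in\mathscr{R}\}$ as $n\to\infty$.
\end{theorem}

Theorem \ref{th:intro} is the case $\varphi=\bm{1}_{(0,1]^d}$.

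\subsection{Three inequalities}

Assume the hypotheses of Theorem \ref{th:CLT}. For $\varphi\in\mathscr{R}$ define
\[
	\Delta(\varphi):=\limsup_{n\to\infty}\left|\E\e^{iS_n(\varphi)}-\E\e^{i\sigma W(\varphi)}\right|,
	\qquad\text{where}\quad\E\e^{i\sigma W(\varphi)}=\e^{-\sigma^2\|\varphi\|^2/2}.
\]

\begin{lemma}[Continuity]\label{lem:cont}
	$\Delta(\varphi)\le\Delta(\psi)+2\bar\sigma\|\varphi-\psi\|$ for all $\varphi,\psi\in\mathscr{R}$.
\end{lemma}

\begin{proof}
	By \eqref{L2} and the convergence of Riemann sums,
	$\limsup_n\|S_n(\varphi-\psi)\|_2\le\bar\sigma\|\varphi-\psi\|$.
	The same bound holds for $\|\sigma W(\varphi-\psi)\|_2$. Now use
	$|\E\e^{iX}-\E\e^{iY}|\le\|X-Y\|_2$.
\end{proof}

\begin{lemma}[Subadditivity]\label{lem:sub}
	$\Delta(\varphi+\psi)\le\Delta(\varphi)+\Delta(\psi)$ whenever the supports of
	$\varphi,\psi\in\mathscr{U}$ are a positive distance apart.
\end{lemma}

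\begin{proof}
	Both expectations in the definition of $\Delta(\varphi+\psi)$ factor: the first up to $o(1)$ by {\bf (AI)}, and
	the second exactly. Now use $|zw-z'w'|\le|z-z'|+|w-w'|$, which holds in the closed unit disk.
\end{proof}

For $r\ge0$ let
\[
	\omega(r):=\sigma^4r^2+\sup_{n\in\N}\E\left[T_n^2\min(1\,,r|T_n|)\right].
\]
The function $\omega$ is nondecreasing. The expectation is at most $rK^3+\E[T_n^2\,;\,|T_n|>K]$ for every $K>0$,
so \eqref{UI} gives $\omega(0+)=0$.

\begin{lemma}[One cube]\label{lem:cube}
	If $\varphi=a\bm{1}_Q$ for a cube $Q$ and some $a\in\R$, then
	$\Delta(\varphi)\le\|\varphi\|^2\,\omega(\|\varphi\|)$.
\end{lemma}

\begin{proof}
	Let $h$ be the side of $Q$, and put $\ell:=\lfloor nh\rfloor$ and $\xi:=ah^{d/2}$, so that $|\xi|=\|\varphi\|$.
	A half-open interval of length $nh$ contains $\ell$ or $\ell+1$ integers. Hence $nQ\cap\Z^d$ consists of a translate of
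	$\{1,\ldots,\ell\}^d$ and $O(n^{d-1})$ other points. Because $\ell/n\to h$, stationarity and \eqref{L2} show that
	$S_n(\varphi)$ differs by $o(1)$ in $L^2(\Omega)$ from a random variable with the law of $\xi T_\ell$. Therefore,
	\[
		\Delta(\varphi)=\limsup_{n\to\infty}\left|\E\e^{i\xi T_\ell}-\e^{-\sigma^2\xi^2/2}\right|.
	\]
	Taylor's formula gives $|\e^{ix}-1-ix+x^2/2|\le x^2\min(1\,,|x|)$ for $x\in\R$, and
	$|\e^{-y}-1+y|\le y^2$ for $y\ge0$. Since $\E T_\ell=0$, it follows that
	\[
		\left|\E\e^{i\xi T_\ell}-\e^{-\sigma^2\xi^2/2}\right|
		\le\xi^2\omega(|\xi|)+\tfrac12\xi^2\left|\E(T_\ell^2)-\sigma^2\right|.
	\]
	The last term tends to zero by \eqref{sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{th:CLT}}

Fix $\varphi\in\mathscr{R}$ and let $M:=\sup|\varphi|$. For $m\in\N$ put $h:=1/(m+1)$ and consider the finite sum
\[
	\varphi_m:=\sum_{j\in\Z^d}\varphi(j/m)\,\bm{1}_{j/m+(0,h]^d}.
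\]
Then $\|\varphi-\varphi_m\|\to0$ as $m\to\infty$. Indeed, with $1/m$ in place of $h$ this would follow from bounded convergence,
and shrinking the side to $h$ alters the function, by at most $M$, on a set of measure $O(1/m)$.

Since $h<1/m$, the cubes in $\varphi_m$ are a positive distance apart. Apply Lemma \ref{lem:cont}, split off the cubes
one at a time by Lemma \ref{lem:sub}, and bound each by Lemma \ref{lem:cube}. The result is
\begin{equation}\label{final}
	\Delta(\varphi)\le2\bar\sigma\|\varphi-\varphi_m\|+\|\varphi_m\|^2\,\omega\big(Mh^{d/2}\big).
\end{equation}
The right-hand side tends to zero as $m\to\infty$, so $\Delta(\varphi)=0$.

Taking $\varphi=\xi_1\psi_1+\cdots+\xi_N\psi_N$, with $\xi_j\in\R$ and $\psi_j\in\mathscr{R}$, we find that the
characteristic function of $(S_n(\psi_j))_{j\le N}$ converges pointwise to that of $(\sigma W(\psi_j))_{j\le N}$.
This proves the theorem.\qed

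\begin{remark}
	Condition \eqref{UI} served only to show that $\omega(0+)=0$. Under \eqref{SRD} and {\bf (AI)} alone,
	\eqref{final} still yields $\Delta(\varphi)\le\omega(0+)\|\varphi\|^2$ for all $\varphi\in\mathscr{R}$,
	and $\omega(0+)$ is at most the left-hand side of \eqref{UI}.
\end{remark}

\section{The CLT for interacting diffusions}\label{S:SHE}

We now deduce all three hypotheses of Theorem \ref{th:CLT} for the system \eqref{SHE} from a single estimate,
Proposition \ref{pr:influence}.

\subsection{Resampling}

We use two standard consequences of the Burkholder--Davis--Gundy inequality \cite{BDG} and Minkowski's inequality.
There is a universal constant $c$ such that
\begin{equation}\label{BDG}
	\Big\|\sum_{j\ge1}D_j\Big\|_4^2\le c\sum_{j\ge1}\|D_j\|_4^2
	\quad\text{and}\quad
	\Big\|\sum_{y\in\Z^d}\int_0^tH_s(y)\,\d B_s(y)\Big\|_4^2
	\le c\sum_{y\in\Z^d}\int_0^t\|H_s(y)\|_4^2\,\d s
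\end{equation}
for all martingale differences $D_j$ and predictable processes $H(y)$ for which the right-hand sides are finite.

Let $B'$ be a standard Brownian motion independent of $B$. If $F$ is a measurable function of $B$, then let
$F^{(y)}$ be its value after $B(y)$ is replaced by $B'$, and put $\nabla_yF:=F-F^{(y)}$.
The next lemma is a known variant of the Efron--Stein inequality \cite{ES}. Its proof follows
\cite[proofs of Propositions 1 and 2]{EVW}.

\begin{lemma}\label{lem:ES}
	If $F,G\in L^4(\Omega)$ are measurable functions of $B$, possibly complex valued, then
	\[
		|\E(FG)-\E F\,\E G|\le\sum_{y\in\Z^d}\|\nabla_yF\|_4\|\nabla_yG\|_4
		\quad\text{and}\quad
		\|F-\E F\|_4^2\le c\sum_{y\in\Z^d}\|\nabla_yF\|_4^2.
	\]
\end{lemma}

\begin{proof}
	Enumerate $\Z^d$ as $y_1,y_2,\ldots$, and let $\mathcal{G}_j$ be generated by $B(y_1),\ldots,B(y_j)$, with
	$\mathcal{G}_0$ trivial. The martingale differences
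	$D_jF:=\E[F\mid\mathcal{G}_j]-\E[F\mid\mathcal{G}_{j-1}]$ sum to $F-\E F$ in $L^4(\Omega)$.
	By independence, $D_jF=\E[\nabla_{y_j}F\mid\mathcal{G}_j]$, whence $\|D_jF\|_4\le\|\nabla_{y_j}F\|_4$.
	The first claim follows from the orthogonality relation $\E(FG)-\E F\,\E G=\sum_j\E[D_jF\,D_jG]$,
	and the second from \eqref{BDG}.
\end{proof}

\subsection{Standard facts about the solution}

Let $\bm{p}_t(x)$ be the probability that the walk generated by $L$, started at the origin, is at $x$ at time $t$,
and let $\lambda<\infty$ be its jump rate. We need only the following facts from the existence theory
\cite{SS,KK}. The solution to \eqref{SHE} satisfies
\begin{equation}\label{mild}
	u_t(x)=1+\sum_{y\in\Z^d}\int_0^t\bm{p}_{t-s}(y-x)\Phi(u_s(y))\,\d B_s(y);
\end{equation}
it is the $L^2(\Omega)$ limit of the Picard iterates of \eqref{mild}, started from the constant $1$; and
\begin{equation}\label{moments}
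	\sup_{s\in[0,t]}\sup_{x\in\Z^d}\|u_s(x)\|_4<\infty\qquad\text{for all $t\ge0$}.
\end{equation}
Every iterate is a function of $B$ that commutes with the shifts of $\Z^d$. Consequently, there is a
measurable function $F_t$ such that
\begin{equation}\label{shift}
	u_t(x)=F_t\big(B(x+\cdot)\big)\qquad\text{a.s., for all $x\in\Z^d$}.
\end{equation}

\subsection{The influence of one Brownian motion}

\begin{proposition}\label{pr:influence}
	$\sum_{x\in\Z^d}\|\nabla_0u_t(x)\|_4<\infty$ for every $t\ge0$.
\end{proposition}

\begin{proof}
	Fix $t$, and consider the probability mass function $q(x):=\bm{p}_t(-x)$.
	The walk makes no jump during $[s\,,t]$ with probability at least $\e^{-\lambda t}$, so
	\begin{equation}\label{pq}
		\bm{p}_s(y-x)\le\e^{\lambda t}q(x-y)\qquad[0\le s\le t,\ x,y\in\Z^d].
	\end{equation}
	For $\beta>0$ put $f(x):=\sup_{s\in[0,t]}\e^{-\beta s}\|\nabla_0u_s(x)\|_4$. This function is bounded, by \eqref{moments}.

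	Subtract the equations \eqref{mild} for $u$ and $u^{(0)}$, working in the filtration generated by $B$ and $B'$:
	\begin{align*}
		\nabla_0u_s(x)&=\int_0^s\bm{p}_{s-r}(-x)\Phi(u_r(0))\,\d B_r(0)
			-\int_0^s\bm{p}_{s-r}(-x)\Phi\big(u_r^{(0)}(0)\big)\,\d B'_r\\
		&\quad+\sum_{y\ne0}\int_0^s\bm{p}_{s-r}(y-x)\left[\Phi(u_r(y))-\Phi\big(u_r^{(0)}(y)\big)\right]\d B_r(y).
	\end{align*}
	By \eqref{BDG}, \eqref{moments}, \eqref{pq}, and the Lipschitz property of $\Phi$, there is a number $C>0$,
	independent of $\beta$, $x$, and $s\in[0\,,t]$, such that
	\[
		\|\nabla_0u_s(x)\|_4
		\le Cq(x)+C\bigg(\sum_{y\in\Z^d}q(x-y)^2f(y)^2\int_0^s\e^{2\beta r}\,\d r\bigg)^{1/2}
		\le Cq(x)+\frac{C\e^{\beta s}}{\sqrt{2\beta}}\,(q*f)(x).
	\]
	In the last step we bounded an $\ell^2$ norm by the $\ell^1$ norm. The choice $\beta=2C^2$ gives
	$f\le Cq+\frac12q*f$. Since $f$ is bounded, iteration yields
	$f\le C\sum_{j\ge0}2^{-j}q^{*(j+1)}$. Hence $\sum_xf(x)\le2C$, and the sum in the proposition is at most $2C\e^{\beta t}$.
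\end{proof}

\subsection{Proof of Theorem \ref{th:SHE}}

Put $\zeta_k:=g(u_t(k))-\E[g(u_t(0))]$ and $\theta(k):=\|\nabla_0\zeta_k\|_4$.
By \eqref{moments} and \eqref{shift}, the field $\zeta$ is stationary and centered, it has a finite fourth moment, and
$\|\nabla_y\zeta_k\|_4=\theta(k-y)$. As $g$ is Lipschitz, Proposition \ref{pr:influence} shows that $\theta$ is summable.
Therefore so is
\[
	\gamma(k):=\sum_{y\in\Z^d}\theta(y)\theta(y+k).
\]
Lemma \ref{lem:ES} gives $|\Cov(\zeta_0\,,\zeta_k)|\le\gamma(k)$, which proves \eqref{SRD}.

Next, let $\varphi,\psi\in\mathscr{U}$ be nonzero, and let $\delta\ge0$ be the distance between their supports.
Since $\psi$ is bounded and $\sup_nn^{-d}\sum_k|\varphi(k/n)|<\infty$, Minkowski's inequality gives
\begin{equation}\label{tail}
	\sum_{y\in\Z^d}\|\nabla_yS_n(\varphi)\|_4\|\nabla_yS_n(\psi)\|_4
	\le n^{-d}\sum_{k,l\in\Z^d}\gamma(k-l)\,|\varphi(k/n)\psi(l/n)|
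	\le A\sum_{|k|\ge\delta n}\gamma(k),
\end{equation}
where $A$ does not depend on $n$.

Take $\varphi=\psi=\bm{1}_{(0,1]^d}$ in \eqref{tail}. The second part of Lemma \ref{lem:ES} shows that
$\sup_n\|T_n\|_4<\infty$, which implies \eqref{UI}. If instead $\delta>0$, then the right-hand side of
\eqref{tail} tends to zero. Because $|\nabla_y\e^{iZ}|\le|\nabla_yZ|$ for real $Z$, the first part of Lemma \ref{lem:ES},
applied to $\e^{iS_n(\varphi)}$ and $\e^{iS_n(\psi)}$, yields {\bf (AI)}. Theorem \ref{th:CLT} now applies
and completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{Bernstein}
	Bernstein, S. (1927).
	Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes.
	{\it Math.\ Ann.}\ {\bf 97} 1--59.
\bibitem{Bulinski}
	Bulinski, A. (2011).
	On the Newman conjecture. Preprint available at \url{https://arxiv.org/abs/1104.4180}.
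\bibitem{BDG}
	Burkholder, D. L., Davis, B. J., and Gundy, R. F. (1972).
	Integral inequalities for convex functions of operators on martingales.
	{\it Proc.\ Sixth Berkeley Symp.\ Math.\ Statist.\ Probab.}\ {\bf 2} 223--240.
\bibitem{CKNP}
	Chen, L., Khoshnevisan, D., Nualart, D., and Pu, F. (2020).
	A CLT for dependent random variables, with an application to an infinite system of interacting diffusion processes.
	Statements are cited from the version at \url{https://arxiv.org/abs/2005.05827}.
\bibitem{Denker}
	Denker, M. (1986).
	Uniform integrability and the central limit theorem for strongly mixing processes.
	In {\it Dependence in Probability and Statistics} (E. Eberlein and M. S. Taqqu, eds.). Birkh\"auser, Boston.
\bibitem{Deuschel}
	Deuschel, J.-D. (1988).
	Central limit theorem for an infinite lattice system of interacting diffusion processes.
	{\it Ann.\ Probab.}\ {\bf 16} 700--716.
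\bibitem{ES}
	Efron, B. and Stein, C. (1981).
	The jackknife estimate of variance.
	{\it Ann.\ Statist.}\ {\bf 9} 586--596.
\bibitem{EVW}
	El Machkouri, M., Voln\'y, D., and Wu, W. B. (2013).
	A central limit theorem for stationary random fields.
	{\it Stochastic Process.\ Appl.}\ {\bf 123} 1--14.
\bibitem{Grin}
	Grin', A. G. (2003).
	On the minimal condition of weak dependency in the central limit theorem for stationary sequences.
	{\it Theory Probab.\ Appl.}\ {\bf 47} 506--510.
\bibitem{HW}
	Hamedani, G. G. and Walter, G. G. (1984).
	A fixed point theorem and its application to the central limit theorem.
	{\it Arch.\ Math.}\ {\bf 43} 258--264.
\bibitem{Jakubowski}
	Jakubowski, A. (1991).
	{\it Asymptotic Independent Representations for Sums and Order Statistics of Stationary Sequences.}
	Nicolaus Copernicus University, Toru\'n.
\bibitem{KK}
	Khoshnevisan, D. and Kim, K. (2015).
	Nonlinear noise excitation of intermittent stochastic PDEs and the topology of LCA groups.
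	{\it Ann.\ Probab.}\ {\bf 43} 1944--1991.
\bibitem{MY}
	Mori, T. and Yoshihara, K. (1986).
	A note on the central limit theorem for stationary strong-mixing sequences.
	{\it Yokohama Math.\ J.}\ {\bf 34} 143--146.
\bibitem{Newman}
	Newman, C. M. (1980).
	Normal fluctuations and the FKG inequalities.
	{\it Comm.\ Math.\ Phys.}\ {\bf 74} 119--128.
\bibitem{Ott}
	Ott, S. (2023).
	A note on the renormalization group approach to the Central Limit Theorem.
	Preprint available at \url{https://arxiv.org/abs/2303.13905}.
\bibitem{SS}
	Shiga, T. and Shimizu, A. (1980).
	Infinite-dimensional stochastic differential equations and their applications.
	{\it J. Math.\ Kyoto Univ.}\ {\bf 20} 395--416.
\bibitem{Wu}
	Wu, W. B. (2005).
	Nonlinear system theory: Another look at dependence.
	{\it Proc.\ Natl.\ Acad.\ Sci.\ USA} {\bf 102} 14150--14154.
\end{thebibliography}
\end{document}
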